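\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hk}{\mathscr{H}}
\newcommand{\nsH}{\check{\mathscr{H}}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\tsr}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\br}[1]{\langle #1\rangle}
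\DeclareMathOperator{\ad}{ad}

\title{Nonstandard braid relations in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mulmuley and Sohoni introduced the nonstandard Hecke algebra as a tool for the Kronecker problem. It is the case $k=2$ of a family $\nsH^{(k)}_r\subseteq\Hk_r^{\tsr k}$, for which Blasiak found a presentation involving Chebyshev polynomials when $r=3$. We give a presentation over $\QQ(u)$ for all $r$ and $k$. Besides the quadratic, commutation and Chebyshev relations, it consists of Lie relations read off from the ordinary Hecke algebra $\Hk_{10}$ and at most one further polynomial relation. For $r\ge11$, we show that $\nsH^{(k)}_r$ has a relation not implied by those of its proper parabolic subalgebras if and only if $4k>(r-1)(r-4)$. In particular, all relations of the Mulmuley--Sohoni algebra follow from commutation of distant generators and relations on ten letters.
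\end{abstract}

\maketitle

\section{Introduction}

Tensor products of irreducible representations of the symmetric group $\Sym_r$ decompose with multiplicities called Kronecker coefficients. In their search for a positive rule for these numbers, Mulmuley and Sohoni defined a subalgebra of the tensor square of the Hecke algebra $\Hk_r$ that takes the place of the diagonal copy of the group algebra \cite{BMS}. Blasiak \cite{B1} extended the construction to all tensor powers.

Over the field $K=\QQ(u)$ the definition is short. Normalize $\Hk_r$ by $(T_s-u)(T_s+u^{-1})=0$, and put $[2]=u+u^{-1}$. The elements $\sigma_i=(T_{s_i}+T_{s_i}^{-1})/[2]$ are involutions that generate $\Hk_r$. The \emph{nonstandard Hecke algebra} $\nsH^{(k)}_r$ is the subalgebra of $\Hk_r^{\tsr k}$ generated by the $\sigma_i^{\tsr k}$. The generators used in \cite{B1} are $\cP^{(k)}_i=[2]^k(1+\sigma_i^{\tsr k})/2$.

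In \cite{B1}, Blasiak determines the irreducible representations and defining relations of $\nsH^{(k)}_3$ and of its dihedral analogues. The algebra $\nsH^{(2)}_4$ is studied by computer in \cite{BMS}, and the irreducibles of the two-row quotient of $\nsH_r^{(2)}$ are found in \cite{B2}. Mulmuley \cite{GCT7} asks for presentations of a class of algebras of this kind. To our knowledge, none has been available for $\nsH^{(k)}_r$ with $k\ge2$ and general $r$, nor has it been known whether the relations are generated in bounded rank. We address both questions.

Let $T_j$ be the $j$-th Chebyshev polynomial and define $\zeta$ by $\zeta+\zeta^{-1}=2T_2(1/[2])$. Set
\[
F_k(t)=(t-1)\prod_{j=1}^k\big(t^2-2T_{2j}(1/[2])\,t+1\big)=\prod_{j=-k}^k(t-\zeta^j).
\]
Let $L_k\in K[t]$ be the polynomial of degree at most $2k$ with $L_k(\zeta^j)=j(\zeta-\zeta^{-1})$ for $|j|\le k$; it serves as a logarithm. Put $x_i=[\sigma_i,\sigma_{i+1}]\in\Hk_r$. For abstract generators $\sg_1,\dots,\sg_{r-1}$, put $X_i=L_k(\sg_i\sg_{i+1})$ and $n=\min(r,10)$, and consider the following relations.
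\begin{itemize}
\item[(R1)] $\sg_i^2=1$, and $\sg_i\sg_j=\sg_j\sg_i$ for $|i-j|\ge2$.
\item[(R2)] $F_k(\sg_i\sg_{i+1})=0$.
\item[(R3)] $\Phi(X_{i+1},\dots,X_{i+n-2})=0$ for $0\le i\le r-n$, whenever $\Phi$ is a Lie polynomial with $\Phi(x_1,\dots,x_{n-2})=0$ in $\Hk_n$.
\item[(R4)] $F_{\gamma,k}(\gamma)=0$, where $\gamma$ is a word of even length in the $\sg_i$ and $F_{\gamma,k}$ is the monic squarefree polynomial whose roots are the products of $k$ eigenvalues of the corresponding element of $\Hk_r$.
\end{itemize}
For $r=3$, (R1) and (R2) are the presentation of \cite{B1} written in other generators. The polynomial in (R4) is assembled from the multivariate Chebyshev polynomials of \cite[\S4]{B1} in the same way that $F_k$ is assembled from the $T_{2j}$.

Finitely many $\Phi$ suffice in (R3). One extends the $x_i$ to a basis of Lie monomials of the Lie algebra they generate, and records the bracket of each $x_i$ with each basis element. This list does not depend on $k$, and it is the same for all $r\ge10$.

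\begin{theorem}\label{t presentation}
Let $r\ge3$ and $k\ge1$. The $K$-algebra $\nsH^{(k)}_r$ is presented by \textup{(R1)--(R3)} together with \textup{(R4)} for one suitable word $\gamma$. The last relation can be omitted if $k\le2$ or $r\le5$. For $r\ge11$, it can be omitted if and only if $k\le r-4$.
\end{theorem}

Say that $\nsH^{(k)}_r$ is \emph{$d$-local} if it is presented by (R1) and all the relations of $\nsH^{(k)}_d$, imposed on every $d-1$ consecutive generators. Let $d(k)$ be the least $d$ such that this holds for all $r\ge d$. The usual braid relations give $d(1)=3$.

\begin{theorem}\label{t local}
For $r\ge11$, the algebra $\nsH^{(k)}_r$ is $(r-1)$-local if and only if $4k\le(r-1)(r-4)$. Moreover, $d(k)\le10$ for $k\le13$, and
\[
d(k)=\Big\lceil\frac{3+\sqrt{16k+9}}{2}\Big\rceil\qquad\text{for all }k\ge14.
\]
\end{theorem}

We do not determine $d(k)$ exactly for $2\le k\le13$, and we write (R3) in closed form only for $r=4$ (Corollary \ref{c rank four}). Unlike \cite{B1}, we do not treat the integral form over $\mathbb{Z}[u,u^{-1}]$.

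The main step is a local presentation of the Lie algebra generated by the $x_i$ (Theorem \ref{t Lie}). At $u=1$ this Lie algebra corresponds to the rotation algebra, whose simple factors were found by Marin \cite{Marin}. Its image in the reflection representation is known from Doty and Giaquinto \cite{DG}. Our commutator calculations follow the method used for Steinberg and root-graded Lie algebras \cite{AF,BM}. The idea of cutting an enveloping algebra down by polynomial conditions on weights comes from presentations of Schur algebras, as in \cite{DGS}.

The paper proceeds as follows. Section \ref{s even} concerns the ordinary Hecke algebra, and Section \ref{s Lie} describes the Lie algebra generated by the $x_i$. In Section \ref{s locality} we show that its relations come from ten letters. Section \ref{s relations} deduces the two theorems.

\section{The even part of the Hecke algebra}\label{s even}

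We recall the blocks of the even subalgebra and estimate some multiplicities. We then present the ideal belonging to the partitions that are not hooks.

\subsection{}
Completeness of a set of relations is unaffected by field extension. We therefore embed $K$ in $\RR$, sending $u$ to a positive transcendental number, and work over $\RR$. Write $H_{a,b}$ for the real Hecke algebra on the letters $a,\dots,b$, generated by $\sigma_a,\dots,\sigma_{b-1}$. Here and below a single subscript $n$ stands for $1,n$. The simple $H_n$-modules are the $M_\lambda$, $\lambda\vdash n$; see \cite{Mathas} for their branching rule and seminormal bases.

The anti-automorphism $*$ fixing the $\sigma_i$ is positive, since the $T_w$ are orthonormal for the standard trace. Hence all $*$-subalgebras are semisimple. A \emph{projection} is a self-adjoint idempotent. For a $*$-algebra $S$, let $S^-$ be its space of skew elements and put $\su(S)=[S^-,S^-]$. If $S$ is a real or complex matrix algebra of size at least $3$, then $\su(S)$ is perfect and generates $S$.

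The element $g_i=\sigma_i\sigma_{i+1}$ has eigenvalues $1,\zeta^{\pm1}$, and the braid relation is equivalent to $F_1(g_i)=0$. Write $\zeta=\exp(\phi\sqrt{-1})$ with $0<\phi<\pi$; the ratio $\phi/\pi$ is irrational. Then $g_i=\exp(\phi\xi_i)$, where $\xi_i=x_i/(2\sin\phi)$. We say that an eigenvector of a skew element has \emph{degree} $j$ if its eigenvalue is $j\sqrt{-1}$. Thus $\xi_i$ has degrees $0,\pm1$ on $H_n$.

Declaring the $\sigma_i$ odd gives a grading of $H_n$ by $\mathbb{Z}/2$. The even part $R_n$ is generated by the $g_i$, and so by the $x_i$. Clifford theory describes its simple factors, or \emph{blocks} (see \cite{Mitsuhashi}). A pair of conjugate partitions $\lambda\ne\lambda'$ gives one real matrix algebra. If $\lambda=\lambda'$, then $\CC\tsr M_\lambda$ splits into two nonisomorphic \emph{halves}, which every $\sigma_i$ interchanges. These give either two real blocks or one complex block. Sizes and ranks in a block are measured in a complex simple module.

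The $\sigma_i$ act on $V_n=M_{(n-1,1)}$ as reflections in unit vectors $\alpha_i$. Here $(\alpha_i,\alpha_{i+1})=-1/[2]$, and the other pairs are orthogonal. The hook modules are the exterior powers of $V_n$. Let $\cI_n\subseteq H_n$ and $I_n\subseteq R_n$ be the annihilators of all hook modules, with common identity element $z_n$. A partition is a hook exactly when it does not contain $(2,2)$, so any $z_{a,a+3}$ generates these ideals.

The algebra $I_4$ is $\CC$, and $I_5$ is a real matrix algebra of size $5$. The four simple $I_6$-modules restrict to $R_5$ as
\begin{equation}\label{e six}
M_{(3,2)},\qquad M_{(3,2)}\oplus V_5,\qquad M_{(3,2)}\oplus\Lambda^2_+V_5,\qquad M_{(3,2)}\oplus\Lambda^2_-V_5 .
\end{equation}

\subsection{}
For a non-hook block $\beta$ of $R_n$, $n\ge5$, let $m(\beta)$ be the multiplicity of degree $1$ for $\xi_1$ in a complex simple module. Let $m_\lambda$ be the multiplicity of $M_{(2,1)}$ in $M_\lambda$. Then $m(\beta)=m_\lambda$ if $\lambda\ne\lambda'$. If $\lambda=\lambda'$, then $m(\beta)=m_\lambda/2$, because $\sigma_4$ commutes with $\xi_1$. The same statements hold for $\xi_{n-2}$.

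\begin{lemma}\label{l mult}
Let $\beta$ be a non-hook block of $R_n$, $n\ge5$.
\begin{itemize}
\item[(i)] $m(\beta)\ge5$, except that $m(\beta)$ is $2$ for $(3,2)$ and $(3,3)$, is $3$ for $(4,2)$ and the halves of $(3,2,1)$, and is $4$ for $(5,2)$.
\item[(ii)] The kernel of $\xi_1$ in a complex simple module of $\beta$ is nonzero. Its dimension is at least $5$ if $n\ge9$.
\item[(iii)] $m(\beta)=n-3$ for $(n-2,2)$. If $n\ge11$, every other $\beta$ has $m(\beta)>\tau(n)$, where $\tau(n)=(n-1)(n-4)/4$.
\end{itemize}
\end{lemma}

\begin{proof}
The stated values follow from the branching rule. Call $\lambda\vdash n$ \emph{large} if it is not a hook, $(n-2,2)$ or $(n-2,2)'$. Up to conjugation the large partitions of $7$ are $(4,3)$, $(4,2,1)$, $(3,3,1)$. They have $m_\lambda=5,12,8$ and kernels of dimension $4,11,5$. Every large partition of $n\ge7$ contains one of them or a conjugate, which gives (i).

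The kernel has dimension $1$ for $(3,2)$ and $6$ for $(5,2)$. A non-hook partition of $n\ge9$ contains a non-hook partition of $7$ other than $(4,3)$ and its conjugate. This gives (ii).

We next show by induction that $m_\lambda>\tau(n)$ for large $\lambda$ with $n\ge7$, except that $m_\lambda=5$ for $(4,4)$ and its conjugate. Let $n\ge8$. If $\lambda$ is not a rectangle, it has two non-hook predecessors. One of them is large and not exceptional, and the other contributes at least $(n-3)/2=\tau(n)-\tau(n-1)$. For rectangles, $m_{(3,3,3)}=16$ and $m_{(5,5)}=14$. A bigger large rectangle contains two large partitions of $n-2$, and $2\tau(n-2)\ge\tau(n)$ for $n\ge10$.

Finally, let $\lambda=\lambda'$ and $n\ge11$. If $\lambda$ is not a square, there are at least four ways to remove two boxes in succession and reach a large partition. Hence $m_\lambda>4\tau(n-2)\ge2\tau(n)$. If $\lambda$ is a square, then $n\ge16$, and removing three boxes gives $m_\lambda>4\tau(n-3)\ge2\tau(n)$.
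\end{proof}

\subsection{}\label{ss ideal}
A product of subspaces always means the span of the products.

\begin{lemma}\label{l cosets}
\textup{(i)} If $3\le a,b\le n<a+b$, then $H_n=H_aH_{2,n}H_b$ and $R_n=R_aR_{2,n}R_b$.

\textup{(ii)} Let $3\le j\le r-2$. There are integers $j_\nu\in\{j-2,j-1,j\}$ and elements $\gamma_\nu,\gamma'_\nu\in H_{j_\nu+1,r}$ such that, for both $i=1$ and $i=2$, the maps $h\tsr h'\mapsto h\gamma_\nu\tsr\gamma'_\nu h'$ give an isomorphism
\[
\bigoplus_\nu H_{i,r-1}\tsr_{H_{i,j_\nu}}H_{i,r-1}\longrightarrow H_{i,r}\tsr_{H_{i,j}}H_{i,r}.
\]
\end{lemma}

\begin{proof}
Each statement says that a map of free modules over the local ring of $\QQ[u]$ at $u=1$ is surjective or bijective. So it can be checked in group algebras.

For (i), each $w\in\Sym_n$ sends some letter $\le b$ to a letter $\le a$. Multiplying by even elements of $\Sym_a$ and $\Sym_b$ makes it fix $1$.

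For (ii), the target has as a basis the classes of pairs $(w,w')$. The orbits of the two-sided action correspond to the pairs $(a,a')=(w^{-1}(r),w'(r))$, up to permutations of $i,\dots,j$. Choose representatives with $\{a,a',j+1,\dots,r\}=\{j_\nu+1,\dots,r\}$ and with $w,w'$ moving only these letters. The stabilizer is then the diagonal symmetric group on $i,\dots,j_\nu$.
\end{proof}

For the rest of this section and in Section \ref{s locality}, let $r\ge11$ and use the subscripts
\[
A=(1,r-1),\qquad B=(2,r),\qquad C=(2,r-1),\qquad E=(r-4,r).
\]
Put $z=z_{r-3,r}$ and $e=z_{r-4,r-1}$, and let $t$ be a nonzero element of $eI_E(1-e)$. Composing Lemma \ref{l cosets} (ii) for $j=r-4$ with $h\tsr h'\mapsto hzh'$, and shifting letters, gives
\begin{equation}\label{e generation}
\cI_{i,r}=H_{i,r-1}\,\cI_{r-5,r}\,H_{i,r-1}\qquad(i\le r-5).
\end{equation}

\begin{lemma}\label{l t generates}
For $i\le r-4$, the algebra generated by $R_{i,r-1}$, $t$ and $t^*$ is $R_{i,r-1}+I_{i,r}$.
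\end{lemma}

\begin{proof}
Call this $*$-algebra $S$. For $i=r-4$, the module $M_{(3,2)}$ has two simple $R_{i,r-1}$-constituents, and $t$ connects them. It is thus a simple $S$-module of odd dimension, hence absolutely simple. So the ideal of $S$ generated by $t$ is $I_E$.

Let $i=r-5$ and let $M$ be a simple $I_{i,r}$-module. By \eqref{e six}, it suffices to show that $z_{i,r-1}M$ is not a proper $S$-submodule. If it is $S$-stable, it contains $I_EeM=z_EM$, and equals it by dimension. It is then stable under $R_{i,r-1}$ and $R_E$, so it is $M$.

For smaller $i$, take even parts in \eqref{e generation}.
\end{proof}

\begin{proposition}\label{p associative}
Suppose that homomorphisms from $R_A$ and $R_C+I_B$ to an algebra agree on $R_C$, and that the image of $R_3$ commutes with the images of $t$ and $t^*$. Then they extend to a homomorphism from $R_A+I_r$.
\end{proposition}

\begin{proof}
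Let $\widehat R$ be the universal algebra with such homomorphisms. Conjugation by $\sigma_2$ preserves its presentation, so we can form the crossed product $\widehat H=\widehat R\oplus\widehat R\sigma_2$. It receives homomorphisms from $H_A$ and $H_C+\cI_B$. By Lemma \ref{l t generates}, $H_j$ commutes with $\cI_{j+1,r}$ in $\widehat H$ for $j\ge3$.

Let $Z$ be the kernel of the map $F=H_r\tsr_{H_{r-4}}H_r\to\cI_r$, $h\tsr h'\mapsto hzh'$. We claim that $Z$ is generated as a bimodule by its subspace $Z_E$ of elements coming from $H_E\tsr H_E$. (At $u=1$, compare \cite{RW}.)

A bimodule map $F\to\operatorname{Hom}(M_\lambda,M_\mu)$ is determined by an $H_{r-4}$-linear map $\vartheta:M_\lambda\to M_\mu$. If it kills $Z_E$, then $\vartheta=z\vartheta z$ and $\vartheta$ commutes with the centralizer of $z$ in $H_E$. Number the letters backwards. This centralizer contains the first five Jucys--Murphy elements, and these together with $H_{r-4}$ generate the rest. So $\vartheta=0$ if $\lambda\ne\mu$, and otherwise $\vartheta$ is diagonal in the seminormal basis. The tableaux whose first four entries form a square are connected by admissible transpositions other than $(4,5)$. Hence $\vartheta$ is a multiple of $z$, and the map kills $Z$. The claim follows by semisimplicity.

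By Lemma \ref{l cosets} (ii) for $i=1$, there is an $H_A$-bimodule map $F\to\widehat H$ sending $\gamma_\nu\tsr\gamma_\nu'$ to $\gamma_\nu z\gamma'_\nu$. By the case $i=2$, it sends $h\tsr h'$ to $hzh'$ for all $h,h'\in H_B$. Since $Z_E$ commutes with $H_{r-5}$, the same lemma with $j=r-5$ gives $Z=H_AH_BZ_EH_BH_A$. The map therefore descends to $\Theta:\cI_r\to\widehat H$. It agrees with the given map on $H_A\cap\cI_r=H_A\cI_CH_A$, so it extends to $H_A+\cI_r$.

It remains to check that $\Theta$ commutes with left multiplication by $t$ and $t^*$. By \eqref{e generation} and Lemma \ref{l cosets} (i), we need only consider elements $aca'w$ with $a\in H_{r-5}$, $c\in H_C$, $a'\in H_{r-6}$ and $w\in\cI_{r-5,r}$. For these, $t\,aca'w=a(tcw)a'$ both in $H_r$ and in $\widehat H$, and $tcw\in\cI_B$. The same applies to $t^*$.
\end{proof}

\section{The Lie algebra of logarithms}\label{s Lie}

Let $\g_n\subseteq R_n^-$ be the Lie algebra generated by $x_1,\dots,x_{n-2}$. Here we collect the facts about $\g_n$ and its modules that the later sections use.

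\subsection{}
We begin with a way to pass from associative generation to Lie generation.

\begin{lemma}\label{l Lie generation}
Let $\fl\subseteq R_n^-$ be a perfect Lie subalgebra and let $S$ be the unital algebra it generates. Let $e_{ij}=e_{ji}^*$, $1\le i,j\le5$, be matrix units in $R_{n-1}$ or in $R_{2,n}$, with $e_{11}$ primitive there. If all $e_{ij}-e_{ji}$ lie in $\fl$, then $\fl\supseteq\su(Se_{11}S)$.
\end{lemma}

\begin{proof}
Let $\mathfrak{s}\cong\so_5$ be spanned by the $e_{ij}-e_{ji}$, and put $e_0=1-\sum e_{ii}$. Define
\begin{align*}
P&=\{a\in e_{11}R_ne_{11}: e_{i1}ae_{1j}-e_{j1}a^*e_{1i}\in\fl\text{ for all }i\ne j\},\\
N&=\{a\in e_{11}R_ne_0: e_{i1}a-a^*e_{1i}\in\fl\text{ for all }i\}.
\end{align*}
Then $P^*=P$, and taking brackets gives $PP\subseteq P$, $PN\subseteq N$ and $NN^*\subseteq P$. Thus
\[
Q=\sum e_{i1}Pe_{1j}+\sum e_{i1}N+\sum N^*e_{1j}+N^*N
\]
is a $*$-subalgebra of $S$ with $Q=Qe_{11}Q$.

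The nontrivial $\mathfrak{s}$-types in $R_n$ are $\RR^5$, its exterior square and its traceless symmetric square. They are distinct and absolutely simple, so the isotypic decomposition gives $[\mathfrak{s},\fl]=[\mathfrak{s},Q^-]$. The Lie algebra generated by this space is an ideal of both $\fl$ and $\su(Q)$. It is all of $\su(Q)$, since $\mathfrak{s}$ projects nontrivially to each simple factor. In particular $\fl$ normalizes $Q$ and commutes with its identity element $1_Q$.

Derivations of $Q$ are inner, so $1_Q\fl\subseteq Q^-+(Q')^-$, where $Q'$ is the centralizer of $Q$ in $1_QR_n1_Q$. The algebra $Q'$ embeds in $e_{11}R_ne_{11}$. By the branching rule $e_{11}$ has rank at most $2$ on each $M_\lambda$, so $(Q')^-$ is abelian. As $\fl$ is perfect, $1_Q\fl\subseteq Q$. Hence $Q$ is an ideal of $S$, namely $Se_{11}S$.
\end{proof}

Put $\n_n=\su(I_n)$, $\h_n=(1-z_n)\g_n$ and $y=z_4\xi_1$. The next statement is the Hecke algebra version of Marin's decomposition \cite{Marin}; we include a proof for completeness.

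\begin{proposition}\label{p structure}
We have $\h_n\cong\so(V_n)$ and $\g_4=\RR y\oplus\h_4$. For $n\ge5$, $\g_n=\n_n\oplus\h_n$.
\end{proposition}

\begin{proof}
On $V_n$ the $x_i$ are nonzero multiples of the $\alpha_i\wedge\alpha_{i+1}$, which generate $\so(V_n)$. They act on the exterior powers by derivations. This gives $\h_n$, and also $\g_4$.

The image of $\g_5$ in $\so(M_{(3,2)})$ is absolutely irreducible. The only proper such subalgebra is the principal $\so_3$, whose nonzero elements have five distinct eigenvalues. So the image is $\so_5$, which has no simple quotient in common with $\h_5\cong\so_4$.

For $n\ge6$, $\g_n$ is generated by two copies of $\g_{n-1}$ and is perfect by induction. Thus $z_n\g_n\subseteq\n_n$. Lemma \ref{l Lie generation}, applied to each block of $I_{n-1}$, gives $\g_n\supseteq\n_n$.
\end{proof}

\subsection{}
Let $n\ge5$ and let $N_\omega$ be the complex simple $\g_n$-module of dominant weight $\omega$. Let $\omega^0$ be the first coordinate of $\omega$ on $\so(V_n)$. For a non-hook block $\beta$ of size $s$, define numbers $\omega^\beta_1\ge\dots\ge\omega^\beta_{\lfloor s/2\rfloor}\ge0$ as follows. If $\beta$ is real, they are the absolute values of the usual coordinates on $\so_s$. If $\beta$ is complex and the coordinates on $\su_s$ are $c_1\ge\dots\ge c_s$, then $\omega_i^\beta=c_i-c_{s+1-i}$.

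We call $\beta$ a \emph{spin block} for $\omega$ if these numbers are not integers. In that case $\beta$ is real and all of them are at least $1/2$. Put $\ell(\omega)=\omega^0+\sum_{\beta,i}\omega_i^\beta$.

\begin{lemma}\label{l level}
\textup{(i)} The following are equivalent: $N_\omega$ occurs in $H_n^{\tsr k}$; $\omega$ is a weight of $H_n^{\tsr k}$; the numbers $\omega^0,\omega_i^\beta$ are integers and $\ell(\omega)\le k$.

\textup{(ii)} Let $\eta\in\g_n$ have degrees $0,\pm1$ on $H_n$ and rank $2$ on $V_n$. Suppose that in each non-hook block $\beta$, degree $0$ occurs and degree $1$ has multiplicity $a_\beta$. Then the top degree of $\eta$ on $N_\omega$ is $\omega^0+\sum_\beta\sum_{i\le a_\beta}\omega_i^\beta$.
\end{lemma}

\begin{proof}
The function $\ell$ extends to a Weyl-invariant norm, which is at most $1$ on the weights of $H_n$. So the second condition in (i) implies the third.

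For the converse we use standard facts on classical groups. The $\so(V_n)$-factor of $N_\omega$ occurs in a tensor product of $\omega^0$ exterior powers of $V_n$. The factor for $\beta$ occurs in a tensor product of $\sum_i\omega_i^\beta$ copies of the natural module and its dual. The remaining tensor factors can be taken trivial.

Part (ii) is the value of $\omega$ on the dominant conjugate of $\eta$.
\end{proof}

\subsection{}
Lie subalgebras act on bimodules by commutators. On off-diagonal elements this action recovers the bimodule structure.

\begin{lemma}\label{l bimodule}
Let $S=I\oplus I'$ be a $*$-subalgebra of $R_n$, where $I,I'$ are ideals and the blocks of $I$ are real or complex of size at least $4$. Let $\fl=\su(I)\oplus\fl'$, where $\fl'\subseteq(I')^-$ generates $I'$ as a unital algebra. Let $w=e_1wf_1$ lie in an $S$-bimodule, where $e_1\in I$ and $f_1\in S$ are orthogonal projections and $1_S-e_1$ has rank at least $3$ in each block of $I$. Then $U(\fl)w\supseteq e_2SwSf_2$ for all orthogonal projections $e_2,f_2\in S$.
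\end{lemma}

\begin{proof}
Elements of $\fl$ killed by $e_1$ act on $w$ only from the right. They generate $(1_S-e_1)S(1_S-e_1)$ as a unital algebra. So we may multiply $w$ on the right by this algebra without leaving $U(\fl)w$. In particular we may assume that $f_1$ is primitive. We may then likewise multiply on the left by $(1_S-f_1)I(1_S-f_1)$.

We may also take $e_2\in I$ and $f_2$ primitive. Let $c\in e_2Se_1$ and $c'\in f_1Sf_2$. Choose a primitive projection $e_3$ in the block of $e_2$, orthogonal to $f_1$ and $f_2$. Write $c=c_2c_1$ with $c_1\in e_3Se_1$ and $c_2\in e_2Se_3$. Then $w\mapsto c_1w\mapsto c_1wc'\mapsto cwc'$ are three multiplications of the permitted kinds.
\end{proof}

\section{Locality of the Lie relations}\label{s locality}

In this section we show that $\g_r$ acquires no new relations once $r\ge11$. Inside a Lie algebra satisfying the old relations, we construct an associative multiplication on off-diagonal elements. Proposition \ref{p associative} then identifies the resulting algebra.

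\subsection{}
We keep the notation of \S\ref{ss ideal}.

\begin{theorem}\label{t Lie}
Let $r\ge11$ and let $L$ be a real Lie algebra generated by $X_1,\dots,X_{r-2}$, with $[X_1,X_{r-2}]=0$. Suppose that $x_i\mapsto X_i$ defines homomorphisms on $\g_A$ and $\g_B$, and that $\g_A$ acts locally finitely on $L$. Then $x_i\mapsto X_i$ defines a homomorphism $\g_r\to L$.
\end{theorem}

Replace $L$ by the subalgebra of $L\oplus\g_r$ generated by the $(X_i,x_i)$. Now $\g_A$ and $\g_B$ are subalgebras of $L$, and we must show that the projection $\varpi:L\to\g_r$ is injective. Note that $\g_j$ commutes with $\g_{j+1,r}$ in $L$.

Put $\xi=\xi_{r-3}$, $q=-\xi^2$ and $p=1-q$. The projections $p,q\in R_C$ commute with $R_{r-4}$. By Lemma \ref{l mult}, both have rank at least $5$ in every block of $I_C$ and $I_A$. Write $\n_J(p)=\su(pI_Jp)$ and $\n_J(q)=\su(qI_Jq)$.

We have $e\le q$; put $f=q-e$. The ranks of $e,f,p$ in $I_E$ are $2,2,1$. Choose the element $t$ in $eI_Ef$, and put $b=t-t^*\in\n_E(q)$. Define the $R_A$-bimodule
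\[
\cP=R_Ae\tsr_{R_{r-5}}fR_A,\qquad \mathbf{t}=e\tsr f,
\]
and let $\pi:\cP\to R_r$ be the bimodule map with $\pi(\mathbf{t})=t$.

\begin{lemma}\label{l first commutation}
The subalgebras $\n_A(p)$ and $\n_E(q)$ commute in $L$.
\end{lemma}

\begin{proof}
Let $\fl$ be generated by $\g_{r-5}$ and $\n_C(p)$. It is perfect and commutes with $\n_E(q)$. The associative algebra $S$ that it generates commutes with $p$ and contains $R_{r-5}$ and $pI_Cp$.

The projection $e'=pz_{r-5,r-1}$ generates the ideal $I_A$ and commutes with $R_{r-6}$. By Lemma \ref{l cosets} (i),
\[
pR_Ae'=R_{r-5}\,(pR_Ce')\,R_{r-6}\subseteq S.
\]
Hence $pI_Ap=(pR_Ae')(pR_Ae')^*$ is an ideal of $S$. Applying Lemma \ref{l Lie generation} to each block of $pI_Cp$ gives $\fl\supseteq\n_A(p)$.
\end{proof}

\begin{lemma}\label{l psi}
There is a $\g_A$-equivariant map $\psi:\cP\to L$ with $\psi(\mathbf{t})=b$.
\end{lemma}

\begin{proof}
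We first bound the degrees of $\xi$ on $Y=U(\g_A)b$. For this we complexify, denote degrees by superscripts, and let $q_\pm$ be the spectral idempotents of $\xi$ of degree $\pm1$. The space $\n_E^2$ is spanned by one element $b_+\in\n_E(q)$. Its centralizer $Z$ in $\g_A$ contains $\g_C^1$, $\n_A(p)$ and $x_1$.

We claim that $Z\supseteq\g_A^1+\g_A^2$. For $J=A,C$ we have $\g_J^2=[\g_J^1,\g_J^1]$, since $\h_J^2=0$ and $p$ is nonzero in each block. So only $\g_A^1$ needs to be considered.

For a finite-dimensional $R_C$-module $M$, the space $q_-M+pM+\g_C^1pM$ is a $\g_C$-submodule. The element $\xi$ acts on the quotient as a nonzero scalar. As $\g_C$ is perfect, the quotient vanishes. In particular $\g_C^1\,pI_Ap=q_+I_Ap$. For $a\in q_+R_Ap$ and $c\in\n_A(p)$ we have $[a-a^*,c]=ac-(ac)^*$, and it follows that $Z\supseteq\n_A^1$. The quotient $\g_A^1/\n_A^1$ is isomorphic to $pV_A$. The image of $\g_C^1$ is the hyperplane $pV_C$, which is not stable under $x_1$. This proves the claim.

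By the Poincar\'e--Birkhoff--Witt theorem, $U(\g_A)b_+$ has integer degrees at most $2$. So does its complex conjugate, because $\xi$ is conjugate to $-\xi$ under $\exp\g_A$. Under $\g_{r-4,r-1}$, the element $b_+$ and its conjugate generate $M_{(2,2)}\tsr M_{(3,1)}\subseteq\n_E$, which contains $b$. Thus $Y$ has integer degrees at most $2$. By Lemmas \ref{l mult} (i) and \ref{l level}, its constituents have no spin blocks and occur in $H_A^{\tsr2}$.

So $Y$ is a direct summand, as a real $\g_A$-module, of an $R_A$-bimodule $\mathcal{N}$. Let $\rho:\mathcal{N}\to Y$ be an equivariant projection. Both $\xi e$ and $\xi f$ lie in $\g_{r-4,r-1}$, and $(\ad\xi e)^2b=(\ad\xi f)^2b=-b$. Hence $b=w+w'$ with $w\in e\mathcal{N}f$ and $w'\in f\mathcal{N}e$. Both terms commute with $R_{r-5}$, because $\g_{r-5}$ kills $b$. We can now set
\[
\psi(a\tsr a')=\rho(awa'+a'^*w'a^*).\qedhere
\]
\end{proof}

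By equivariance and Lemma \ref{l bimodule} for $R_C$, we have in $L$
\begin{equation}\label{e psi on B}
\psi(w)=\pi(w)-\pi(w)^*\in\n_B\qquad(w\in\epsilon R_C\mathbf{t}R_C\epsilon')
\end{equation}
for all orthogonal projections $\epsilon,\epsilon'\in R_C$. In the same way, $\varpi\psi(w)=\pi(w)-\pi(w)^*$ if $w\in e_1\cP e_2$ for orthogonal projections $e_1,e_2\in R_A$.

\subsection{}
Let $\cP^*$ be the bimodule of formal adjoints of elements of $\cP$, and put $\cM=I_A\oplus\cP\oplus\cP^*$. For orthogonal projections $e_1,e_2\in R_A$, define a linear map $w\mapsto\br{w}$ from $e_1\cM e_2$ to $L$. On the three summands it is given by $w-w^*$, $\psi(w)$ and $-\psi(w^*)$. Thus $\br{w^*}=-\br{w}$.

\begin{proposition}\label{p disjoint}
Let $e_1,\dots,e_4$ be primitive projections of $R_A$.
\begin{itemize}
\item[(i)] If they are pairwise orthogonal, then $[\br{w},\br{w'}]=0$ for $w\in e_1\cM e_2$ and $w'\in e_3\cM e_4$.
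\item[(ii)] If all pairs except possibly $e_2,e_3$ are orthogonal, then $[\br{wa},\br{w'}]=[\br{w},\br{aw'}]$ for such $w,w'$ and all $a\in e_2R_Ae_3$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cP(p)$ be the span of the spaces $e'\cP f'$ for orthogonal projections $e',f'\le p$, and define $\cP(q)$ likewise. Put $h=1-z_A$.

\emph{Step 1: $\psi\cP(p)$ commutes with $\n_E(q)$.} The set of $w\in p\cP p$ with $[\psi(w),\n_E(q)]=0$ is stable under $\fl=\n_A(p)\oplus hp\,\g_{r-5}$, by Lemma \ref{l first commutation}. By \eqref{e psi on B}, it contains $\epsilon R_C\mathbf{t}R_C\epsilon'$ for all orthogonal primitive projections $\epsilon,\epsilon'\le p$ of $R_C$. Since $R_A=R_{r-5}R_CR_{r-5}$ and $I_C=I_CpI_C$,
\[
p\cP p=(pI_Ap)(pI_C\mathbf{t}R_Cp)R_{r-5}.
\]
So these subspaces generate $p\cP p$ as a bimodule over $S=pI_Ap\oplus hpR_{r-5}$. Now apply Lemma \ref{l bimodule} with the projections $\epsilon$ and $p-\epsilon$. Its rank hypothesis holds because $\epsilon$ has rank at most $2$ in each block of $I_A$.

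\emph{Step 2: $\psi\cP(p)$ commutes with $\psi\cP(q)$.} Let $\h_A^0$ be the centralizer of $\xi$ in $\h_A$. The Lie algebra $\n_A(q)\oplus\h_A^0$ preserves $\psi\cP(p)$, and therefore preserves its centralizer.

The algebra $U(\h_A)$ maps onto $hR_A$. By the Poincar\'e--Birkhoff--Witt theorem, the algebra $I'$ generated by $q\h_A^0$ is therefore the centralizer of $\xi$ in $hqR_Aq$. The algebra $fR_{r-4,r-1}f$ consists of the real $2\times2$ matrices, so it contains an element $c$ with $c^2=f$ and $c\xi=-\xi c$. Then $hqR_Aq=I'\oplus cI'$. Hence $\mathbf{t}$ and $\mathbf{t}c$ generate $q\cP q$ as a bimodule over $S=qI_Aq\oplus I'$.

The images of both generators under $\psi$ lie in $\n_E(q)$. Each block of $I_A$ contains $M_{(3,2)}$ at least twice on restriction, so $q-e=f$ has rank at least $4$ there. Step 1 and Lemma \ref{l bimodule} now give the assertion.

\emph{Step 3: proof of \textup{(i)}.} If $w$ or $w'$ lies in $I_A$, use the equivariance of $\psi$. So let $w,w'\in\cP$, in which case we may assume $e_1,e_3\in I_A$. By local finiteness the simply connected group of $\g_A$ acts on $L$. Using $\exp\n_A$, which fixes $hR_A$, we can move each non-hook $e_i$ under $p$ or under $q$, as we please. If all four are non-hook, Step 2 applies.

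Suppose that only $e_4$ is in a hook block. Arrange that $e_1,e_2\le p$ and $e_3\le q$. Since $\h_A$ kills $w$, the $w'\in e_3\cP h$ with $[\br w,\br{w'}]=0$ form a right $R_A$-module. This module contains $e_3\cP hq$, which generates $e_3\cP h$. The case of $e_2$ is symmetric.

If $e_2$ and $e_4$ are both in hook blocks, consider the $\h_A$-equivariant map
\[
D:e_1\cP h\times e_3\cP h\to L,\qquad D(w,w')=[\br w,\br{w'}].
\]
Step 2 gives $D(wp,w'q)=D(wq,w'p)=0$. The half-turn $(p-q)h\in SO(V_A)$ therefore acts trivially on the span of the values of $D$. Its conjugates generate $SO(V_A)$, so
\begin{equation}\label{e invariant}
[\h_A,D(w,w')]=0.
\end{equation}
It follows that $D(wa,w')=D(w,w'a^*)$ for all $a\in R_A$, which proves (i).

\emph{Step 4: proof of \textup{(ii)}.} The trivial block of $R_A$ kills $\cM$, and all other blocks have size at least $5$. Fix a primitive projection $e_0$ in one of these, and let $w\in e_1\cM e_0$ and $w'\in e_0\cM e_4$. The space $(1-e_1-e_4)R_Ae_0$ is Euclidean or Hermitian of dimension at least $3$, with inner product $v^*v'$. By (i), the real bilinear map $(v,v')\mapsto[\br{wv^*},\br{v'w'}]$ vanishes on orthogonal pairs. It therefore depends only on $v^*v'$, which is (ii).
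\end{proof}

\subsection{}
Let $\TT$ be the tensor algebra of $\cP\oplus\cP^*$ over $R_A$. Let $\TT_+$ be the ideal consisting of $I_A$ and the terms of positive tensor degree. The map $\pi$ extends to a $*$-homomorphism $\TT\to R_r$.

Fix a decomposition $1=\sum\epsilon_a$ into primitive orthogonal projections of $R_C$, and refine it to such a decomposition $1=\sum e_i$ in $R_A$. Call $i$ a hook or non-hook index according to the block of $e_i$. Write $\TT_{ij}=e_i\TT_+e_j$.

\begin{lemma}\label{l Steinberg}
The maps $\br{\cdot}$ extend linearly to the $\TT_{ij}$, $i\ne j$, so that for distinct $i,j,l,m$ and $w\in\TT_{ij}$, $w'\in\TT_{jl}$, $w''\in\TT_{lm}$,
\begin{equation}\label{e Steinberg}
\br{w^*}=-\br w,\qquad[\br w,\br{w'}]=\br{ww'},\qquad[\br w,\br{w''}]=0.
\end{equation}
Moreover, $\varpi\br w=\pi(w)-\pi(w)^*$.
\end{lemma}

\begin{proof}
Suppose that $\br\cdot$ is defined in tensor degrees at most $d$. Suppose also that the first rule and both parts of Proposition \ref{p disjoint} hold there for the fixed projections $e_i$, and that the product rule holds in total degree at most $d$. This is so for $d=1$. For elements of degree at most $d$, the Jacobi identity gives
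\begin{equation}\label{e Jacobi}
[[\br w,\br{w'}],\br{w''}]=[\br w,[\br{w'},\br{w''}]].
\end{equation}

Define $\br\cdot$ in degree $d+1$ by the product rule, using two factors of positive degree. By (ii) this respects the tensor product over $R_A$, and the middle index can be chosen freely in its block, away from the two outer indices. By \eqref{e Jacobi} the result does not depend on where the tensor is split, and the product rule also holds with a factor of degree zero. The first rule follows.

Since blocks have size at least $5$, the middle index can be chosen to avoid any four indices. Property (i) for a new element then follows from (i) for its two factors. Property (ii) follows from \eqref{e Jacobi} and (ii) for the adjacent factor. Apply this argument first against elements of degree at most $d$, and then against elements of degree $d+1$. This completes the induction. The formula for $\varpi$ follows from the product rule.
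\end{proof}

\begin{proposition}\label{p injective}
Let $l$ be a non-hook index and $j\ne l$. If $w\in\TT_{lj}$ and $\pi(w)=0$, then $\br w=0$.
\end{proposition}

\begin{proof}
Put $e'=1-e_l$, and define $\chi:e_l\TT e'\to L$ by $\chi(w)=\sum_{j\ne l}\br{we_j}$. For $v\in\TT_{ij}$ with $i,j,l$ distinct, and for $a\in\h_A$, we claim that
\begin{equation}\label{e column}
[\chi(w),\br v]=\chi(w(v-v^*)),\qquad[\chi(w),a]=\chi(wa).
\end{equation}
The first formula follows from \eqref{e Steinberg}. For the second, note that $h\cM h=0$. An element with two non-hook indices is therefore a sum of products of elements of $z_A\cM z_A$ and $z_A\cM h\cM z_A$. By equivariance and \eqref{e invariant}, its image in $L$ commutes with $\h_A$. An element of $e_l\TT h$ is a sum of such elements multiplied by elements of $\cP h$, and on $\cP h$ the formula is the equivariance of $\psi$.

The elements $v-v^*$ and $a$ generate $e'\TT e'$ as a unital algebra. So $\ker\chi$ is a right module over it. Consequently the right $\TT$-module $N=e_l\TT/(\ker\chi)\TT$ satisfies $Ne'=e_l\TT e'/\ker\chi$. It suffices to show that $\ker\pi$ kills $N$.

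Let $S\subseteq\TT$ be generated by $R_C$, $\mathbf{t}$ and $\mathbf{t}^*$, and let $S_+$ be its ideal generated by $I_C$. By Lemma \ref{l t generates}, $\pi(S)=R_C+I_B$. Also $S\cap\ker\pi\subseteq S_+$, since $R_C\cap I_B=I_C$. For $v\in\epsilon_aS_+\epsilon_{a'}$ with $a\ne a'$, we have in $L$
\begin{equation}\label{e B in L}
\sum_{i\ne j}\br{e_ive_j}=\pi(v)-\pi(v)^*\in\n_B.
\end{equation}
This is clear in tensor degree $0$ and is \eqref{e psi on B} in degree $1$. It follows in general from \eqref{e Steinberg}, by factoring through projections $\epsilon_{a''}$ with $a''\ne a,a'$.

If $\pi(v)=0$ and $\epsilon_a,\epsilon_{a'}$ are orthogonal to $e_l$, then \eqref{e column} and \eqref{e B in L} give $Nv=0$. Such $v$ generate $S\cap\ker\pi$ as an $R_C$-bimodule. Thus $R_A$ and $R_C+I_B$ act on $N$, and these actions satisfy the hypotheses of Proposition \ref{p associative}. Hence $\TT$ acts on $N$ through $\pi$.
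\end{proof}

\subsection{}
We can now treat the non-hook part of $L$, and after it the hook part.

\begin{proof}[Proof of Theorem \ref{t Lie}]
Let $L_1$ be the span of the $\br{\TT_{ij}}$ with at least one non-hook index. Let $L_0$ be the span of the other $\br{\TT_{ij}}$ and of all $[\br{\TT_{ij}},\br{\TT_{ji}}]$.

By \eqref{e Steinberg} and the Jacobi identity, $[\br{\TT_{ij}},\br{\TT_{ji}}]$ normalizes $\br{\TT_{lm}}$ if $\{l,m\}\ne\{i,j\}$. Since $\TT_+=\TT_+I_A\TT_+$, each $\TT_{ij}$ is spanned by products through a third, non-hook index. So the same holds if $\{l,m\}=\{i,j\}$. It follows that $L'=L_0+L_1$ is a perfect Lie algebra generated by $L_1$, and that $[L_0,L_1]\subseteq L_1$.

Proposition \ref{p injective} and the decomposition $R_r=\bigoplus e_iR_re_j$ show that $\varpi$ is injective on $L_1$ and that $L'\cap\ker\varpi\subseteq L_0$. Hence $L'\cap\ker\varpi$ is central in $L'$. Also $\varpi(L')\subseteq\n_r$, as $L'$ is perfect. The algebra $L'$ contains $\n_A$. It contains $\n_B$ by \eqref{e B in L}, and it is normalized by $\g_A$ by \eqref{e column}.

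Let $L''\subseteq L'$ be generated by $U(\g_{r-3})\n_B$. It is normalized by $x_{r-2}$, which commutes with $\g_{r-3}$ and normalizes $\n_B$. The Lie algebra $\varpi(L'')+\g_{r-3}$ is perfect. It generates an associative algebra containing $I_r$, because $R_rz=R_{r-3}(R_Bz)R_{r-4}$. By Lemma \ref{l Lie generation} it contains $\n_r$. Its ideal $\varpi(L'')$ contains $\n_B$, so $\varpi(L'')=\n_r$.

Thus $L'$ is a perfect central extension of the semisimple algebra $\n_r$. By Whitehead's lemma $L'\cong\n_r$, and so $L''=L'$. In particular $L'$ is an ideal of $L$.

It remains to prove that $L/L'\to\so(V_r)$ is injective. Write $V_A=V_C\oplus\RR a$ and $V_B=V_C\oplus\RR a'$ with $a,a'\perp V_C$. The subspace $\mathfrak{m}=\so(V_A)+\so(V_B)$ generates $L/L'$ and maps isomorphically onto a hyperplane of $\so(V_r)$. For $v,v'\in V_C$, put $D(v,v')=[a\wedge v,a'\wedge v']$.

The relation $[X_1,X_{r-2}]=0$ gives $D(\alpha_2,\alpha_{r-2})\in\mathfrak{m}$. By $SO(V_C)$-equivariance, $D(v,v')\in\mathfrak{m}$ whenever $v\perp v'$. Computing in $\so(V_r)$ then shows that these values lie in $\so(V_C)$. Modulo $\mathfrak{m}$, it follows that $D(v,v')=(v,v')D_0$ for a single element $D_0$. To bracket $a\wedge v'$ or $a'\wedge v'$ with $D_0$, represent $D_0$ by $D(v,v)$ for a unit vector $v\perp v'$. The Jacobi identity shows that $\mathfrak{m}+\RR D_0$ is a subalgebra. Hence $\dim L/L'\le\dim\so(V_r)$, as required.
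\end{proof}

\section{The nonstandard braid relations}\label{s relations}

We now return to $\nsH^{(k)}_r$. Theorem \ref{t Lie} reduces the completeness of a set of relations to a question about highest weights, which Lemma \ref{l level} answers.

\subsection{}
Let $\cU$ be the algebra defined by (R1)--(R3). Comparing eigenvalues gives
\[
L_k(g_i^{\tsr k})=\sum_{j=1}^k1^{\tsr(j-1)}\tsr x_i\tsr1^{\tsr(k-j)}.
\]
So (R1)--(R4) hold for $\sg_i=\sigma_i^{\tsr k}$. Both $\cU$ and $\nsH^{(k)}_r$ are graded by the parity of words. The surjection $\cU\to\nsH^{(k)}_r$ is therefore injective if it is injective on the even part $\cU^0$. The same holds for graded quotients of $\cU$.

\begin{proposition}\label{p enveloping}
The assignment $x_i\mapsto X_i$ makes $\cU^0$ a finite-dimensional semisimple quotient of $U(\g_r)$. On every $\cU^0$-module, $\xi_1$ has integer degrees between $-k$ and $k$. If $r\ge4$, then $y$ also has integer degrees.
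\end{proposition}

\begin{proof}
By (R2), the image of $\xi_i$ is semisimple with the stated degrees, and $\sg_i\sg_{i+1}$ is the exponential of $\phi$ times this image.

Suppose that $x_i\mapsto X_i$ is a homomorphism on $\g_{a,b}$. This Lie algebra is spanned by conjugates of the $x_i$ under words in the $g_j^{\pm1}$, and their images in $\cU$ are algebraic. By the Poincar\'e--Birkhoff--Witt theorem, the image of $U(\g_{a,b})$ is finite-dimensional. In particular $\g_{a,b}$ acts locally finitely on $\cU$. Starting from (R3), Theorem \ref{t Lie} and induction on $b-a$ now give a homomorphism on $\g_r$.

The quotient $\cU^0$ is semisimple because $\g_r$ is semisimple for $r\ge5$. For $r\le4$, the center of $\g_r$ acts semisimply because $\xi_1$ does.

Consider a simple $\g_4$-constituent of a $\cU^0$-module, with spin $j$ for $\h_4\cong\so_3$ and degree $c$ for $y$. Since $z_4\xi_2=-y$, the element $\sg_1\sg_3$ acts through $\exp\h_4$, as a lift of the half-turn $\sigma_1\sigma_3$ of $V_4$. Its square is $(-1)^{2j}$, so (R1) makes $j$ an integer. Since $j+c$ is a degree of $\xi_1$, $c$ is an integer too.
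\end{proof}

A graded quotient of $\cU$ that maps onto $\nsH^{(k)}_r$ is thus equal to it exactly when every complex simple module of its even part occurs in $H_r^{\tsr k}$.

To show that a set of relations is incomplete, we use the modules
\begin{equation}\label{e witness}
N(a)=\Lambda^{a+1}M_{(r-2,2)}\tsr M_{(r-2,2)}^{\tsr(k-a)},\qquad a\le k,\quad 2(a+1)\le r(r-3)/2,
\end{equation}
with $\sg_i$ acting diagonally. Such a module has a highest weight $\omega$ with $\ell(\omega)=k+1$. If it satisfies (R2), then $X_i$ acts on it as $x_i\in\g_r$ does. By Lemma \ref{l level} (i), it is never an $\nsH^{(k)}_r$-module.

\subsection{}
We first prove the presentation.

\begin{proof}[Proof of Theorem \ref{t presentation}]
For $r=3$, all the degrees $-k,\dots,k$ occur in $H_3^{\tsr k}$. For $r=4$, a simple $\cU^0$-module has integer parameters with $j+|c|\le k$, so it occurs in $V_4^{\tsr j}\tsr M_{(2,2)}^{\tsr|c|}$.

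Let $r\ge5$ and let $N_\omega$ be a simple $\cU^0$-module. By Lemma \ref{l level} (ii),
\begin{equation}\label{e xi bound}
\omega^0+\sum_\beta\sum_{i\le m(\beta)}\omega_i^\beta\quad\text{is an integer, and is at most }k.
\end{equation}
A spin block contributes at least $m(\beta)/2$ to this sum. The element $y$ has rank $2$ in the block $(r-2,2)$ and in each exceptional block of Lemma \ref{l mult} (i). Since $y$ has integer degrees, none of these can be the only spin block.

It follows that there are no spin blocks in the following cases.
\begin{itemize}
\item If $r=5$, there is only one non-hook block.
\item If $k\le2$, a nonexceptional block would contribute at least $5/2$, and so would two distinct blocks together.
\item If $r\ge11$ and $k\le r-4$, a block other than $(r-2,2)$ would contribute more than $\tau(r)/2\ge r-4$.
\end{itemize}
In each case, every non-hook block has $m(\beta)>k$ or has size $2m(\beta)+1$. So \eqref{e xi bound} includes every nonzero $\omega_i^\beta$. It says that $\omega^0$ is an integer and $\ell(\omega)\le k$. Hence (R1)--(R3) suffice.

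If $r\ge6$ and $k\ge r-3$, the degrees of $\xi_i$ on $N(r-3)$ lie between $-k$ and $k$. This module therefore satisfies (R1)--(R3), and these relations are incomplete.

It remains to choose $\gamma$. Let $G$ be the simply connected compact group of $\g_r$. There are finitely many simple $\cU^0$-modules $N_\omega$ that do not occur in $H_r^{\tsr k}$. For each one, consider the $g\in G$ whose characteristic polynomial on $H_r^{\tsr k}$, evaluated at $g$, kills $N_\omega$. These form a closed analytic subset of $G$. It is proper, because $\omega$ is not a weight of $H_r^{\tsr k}$.

Since $\phi/\pi$ is irrational, the $\exp(\phi\xi_i)$ generate a dense subgroup of $G$. Some word $\gamma$ in them lies outside all of these subsets. Then $F_{\gamma,k}(\gamma)$ is nonzero on each unwanted $N_\omega$, and (R4) removes all of them.
\end{proof}

\begin{corollary}\label{c rank four}
Put $P=X_1+X_2$ and $Q=X_1-X_2$. For every $k$, the algebra $\nsH^{(k)}_4$ is presented by \textup{(R1)}, \textup{(R2)} and
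\[
[Q,[Q,P]]=\frac{32}{[2]^2}\,T_2\Big(\frac1{[2]}\Big)P,\qquad
[P,[P,[P,Q]]]=-\frac{32}{[2]^2}\,[P,Q].
\]
\end{corollary}

\begin{proof}
Put $c=1/[2]$ and identify $\so(V_4)$ with $\RR^3$ under the cross product. From $x_i=-4c\,\alpha_i\wedge\alpha_{i+1}$ we get $|x_i|^2=16c^2(1-c^2)$ and $(x_1,x_2)=16c^4$. So $x_1+x_2$ and $x_1-x_2$ are orthogonal, with squared lengths $32c^2$ and $-32c^2T_2(c)$. Also $x_1+x_2$ vanishes on $M_{(2,2)}$. Hence the two relations hold in $\g_4$.

They define a Lie algebra spanned by $P$, $Q$, $[P,Q]$ and $[P,[P,Q]]$. As $\dim\g_4=4$, they imply (R3).
\end{proof}

\subsection{}
Finally we find the ranks in which new relations appear.

\begin{proof}[Proof of Theorem \ref{t local}]
Put $\kappa=\lfloor\tau(r)\rfloor+1$, so that the stated inequality reads $k<\kappa$. The restriction of $M_{(r-2,2)}$ to either copy of $H_{r-1}$ is $M\oplus V_{r-1}$, where $M=M_{(r-3,2)}$ has dimension $2\tau(r)$.

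Suppose that $k\ge\kappa$; here we only need $r\ge6$. Up to a sign twist, every exterior power of $M$ is a summand of a tensor power $M^{\tsr j}$ with $j\le\kappa-1$. Every exterior power of $V_{r-1}$ is a Hecke algebra module, and so is its sign twist. Hence the module $N(\kappa)$ of \eqref{e witness} satisfies (R1) and the relations of both copies of $\nsH^{(k)}_{r-1}$. So $\nsH^{(k)}_r$ is not $(r-1)$-local.

Now suppose that $k<\kappa$ and $r\ge11$. The relations of the two copies, together with (R1), define a graded quotient of $\cU$. Let $N_\omega$ be a simple module of its even part. Any $\eta\in\g_{r-1}$ with degrees $0,\pm1$ on $H_{r-1}$ has integer degrees at most $k$ on $N_\omega$.

Choose $\eta$ equal to $\xi_1$ outside the block $(r-3,2)$, and with degree $1$ of multiplicity $\kappa-1$ in that block. On $M_{(r-2,2)}$ degree $1$ then has multiplicity $\kappa$. By Lemma \ref{l mult}, it has multiplicity at least $\kappa$ in every non-hook block of $R_r$, and degree $0$ occurs in each. Therefore
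\begin{equation}\label{e eta bound}
\omega^0+\sum_\beta\sum_{i\le\kappa}\omega_i^\beta\le k<\kappa.
\end{equation}
In particular there is at most one spin block.

Suppose that there is one, coming from the partition $\lambda$. It contains a real non-hook block of $R_{r-1}$ with multiplicity one. Indeed, if $\lambda$ is a square, its halves restrict to the halves of its predecessor. Otherwise $\lambda$ has a non-hook predecessor that is not self-conjugate. A rank $2$ element of degrees $0,\pm1$ in this block of $R_{r-1}$ has nonintegral degrees on $N_\omega$, a contradiction.

So there are no spin blocks, and $\omega^0$ is an integer by \eqref{e xi bound}. The sum in \eqref{e eta bound} then includes every nonzero $\omega_i^\beta$, and $\ell(\omega)\le k$. Thus $\nsH^{(k)}_r$ is $(r-1)$-local.

By induction on $r$, $d(k)$ is the largest $r$ for which $\nsH^{(k)}_r$ is not $(r-1)$-local. If $k\le13$, no $r\ge11$ has this property. If $k\ge14$, then $r=10$ has it, so $d(k)$ is the largest $r$ with $(r-1)(r-4)<4k$. This is the stated formula.
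\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} B. N. Allison and J. R. Faulkner, Nonassociative coefficient algebras for Steinberg unitary Lie algebras, \emph{J. Algebra} 161 (1993), 1--19.

\bibitem{BM} S. Berman and R. V. Moody, Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy, \emph{Invent. Math.} 108 (1992), 323--347.

\bibitem{B1} J. Blasiak, Nonstandard braid relations and Chebyshev polynomials, arXiv:1010.0421.

\bibitem{B2} J. Blasiak, Representation theory of the nonstandard Hecke algebra, \emph{Algebr. Represent. Theory} 18 (2015), 585--612.

\bibitem{BMS} J. Blasiak, K. D. Mulmuley and M. Sohoni, Geometric complexity theory IV: nonstandard quantum group for the Kronecker problem, \emph{Mem. Amer. Math. Soc.} 235 (2015), no.~1109.

\bibitem{DG} S. Doty and A. Giaquinto, Schur--Weyl duality for twin groups, arXiv:2105.12875.

\bibitem{DGS} S. Doty, A. Giaquinto and J. Sullivan, Presenting generalized Schur algebras in types B, C, D, arXiv:math/0504075.

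\bibitem{Marin} I. Marin, Infinitesimal Hecke algebras IV, arXiv:1212.1279.

\bibitem{Mathas} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem{Mitsuhashi} H. Mitsuhashi, The $q$-analogue of the alternating group and its representations, \emph{J. Algebra} 240 (2001), 535--558.

\bibitem{GCT7} K. D. Mulmuley, Geometric complexity theory VII: nonstandard quantum group for the plethysm problem, arXiv:0709.0749.

\bibitem{RW} C. Raicu and J. Weyman, The syzygies of some thickenings of determinantal varieties, \emph{Proc. Amer. Math. Soc.} 145 (2017), 49--59.

\end{thebibliography}

\end{document}
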